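# Global transient stabilization of lossy multimachine power systems by decentralized excitation control

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the flux-decay model of $N$ synchronous generators coupled by a network with nonzero transfer conductances, with the field voltages as the only inputs. For every strictly passive network we give a smooth, static and decentralized feedback which makes the operating point globally asymptotically stable, under explicit gain conditions that do not involve $N$. The same feedback keeps rotor angles and speeds within prescribed bounds while the network switches arbitrarily. An adaptive version converges without any knowledge of the network parameters.

**Index Terms.** Power systems, transient stability, transfer conductances, excitation control, decentralized control, Lyapunov functions.

## I. Introduction

A short circuit or the loss of a line accelerates some generators of a power system and slows down others. Whether they return to synchronous operation is the question of transient stability [1], [2]. The power of a turbine changes slowly on this time scale, so the field voltage is the natural input for stabilization.

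The classical analysis rests on energy functions and neglects the transfer conductances of the reduced network. These conductances represent the loads as well as the line losses, so they need not be small. In their presence no general energy function is available [3].

Decentralized excitation controllers have been obtained by feedback linearization [4]–[6], see also the related Lyapunov design in [7]. These methods use the active power of a generator as a coordinate. Its derivative contains the input multiplied by the quadrature-axis current, so the linearization breaks down where this current vanishes. This cannot be excluded during large swings.

For the full $3N$-dimensional lossy model, Ortega, Galaz, Astolfi, Sun and Shen [8] proved the existence of an asymptotically stabilizing state feedback under restrictions which include uniform inertias. Casagrande, Astolfi, Ortega and Langarica [9], [10] then obtained global asymptotic stability under conditions on the physical parameters. Their controller is dynamic and centralized. Langarica, Ortega and Casagrande [11] addressed the problem of a global *decentralized* solution. They showed that this controller can be decentralized, provided that the derivative of the active power at each generator can be suitably estimated. The recent dynamic controller of Gao, Chaudhuri and Astolfi [12] is defined locally and comes with an estimate of its region of attraction. Results for first-principles machine models [13]–[15] concern a different setting, with dissipation conditions on the machines or with the torque as an input. To our knowledge, global stabilization by decentralized excitation control without derivative information has remained open.

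Our approach uses the losses as a source of stability. A lossy network is strictly passive in a common reference frame, a viewpoint also taken in [16]. For arbitrary rotor angles, the active power balance is therefore the equation of a weighted central path for a strongly monotone complementarity problem, cf. [17]. We combine this observation with a Volterra-type Lyapunov function [18], saturated proportional-derivative feedback [19], and a gain with a pole as in funnel control [20]. Reciprocal terms inside an error variable, and margins to a barrier chosen by induction, are techniques used for vehicle platoons in [21]. The adaptive gains follow the decentralized high-gain principle of [22].

The result is a solution of the above problem for all strictly passive networks. The feedback is static and uses no derivatives of measured signals. The inertias are arbitrary, the damping may vanish, and the transfer conductances need not be small. For linear reciprocal networks without an infinite bus, we also show that strict passivity is necessary if every angle set-point is to be stabilizable.

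### A. Nomenclature

We write $\mathbb R_{>0}=(0,\infty)$ and $\mathrm j$ for the imaginary unit. On $\mathbb R^N$ and $\mathbb C^N$, the Euclidean norm is $\|\cdot\|$ and the maximum norm is $\|\cdot\|_\infty$. We set $\langle v,v'\rangle=\operatorname{Re}\sum_i\bar v_iv_i'$. For $S\subseteq\{1,\dots,N\}$, the vector $E_S$ arises from $E\in\mathbb R^N$ by setting the components outside $S$ to zero, and $S^c$ is the complement of $S$.

### B. Generator and network dynamics

The flux-decay model [1], [8] of $N$ generators is

$$
\begin{aligned}
\dot\delta_i&=\omega_i,\\
M_i\dot\omega_i&=-D_i\omega_i+P_i-E_iI_{q,i},\\
T_i\dot E_i&=-E_i-X_iI_{d,i}+u_i,\qquad i=1,\dots,N.
\end{aligned}\tag{1}
$$

Here $\delta_i$ is the rotor angle in the synchronous frame, $\omega_i$ the speed deviation, $E_i$ the internal transient voltage and $u_i$ the field voltage. The parameters are the inertia $M_i>0$, the damping $D_i\ge0$, the mechanical power $P_i>0$, the field time constant $T_i>0$ and the reactance difference $X_i=x_{d,i}-x'_{d,i}\ge0$. The state space is

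$$
\mathcal D=\mathbb R^N\times\mathbb R^N\times\mathbb R^N_{>0}.
$$

Angles are not identified modulo $2\pi$.

The network maps the voltage phasors to the current phasors. It determines the quadrature-axis and direct-axis currents by

$$
I_{q,i}-\mathrm jI_{d,i}=e^{-\mathrm j\delta_i}\,\mathcal Y_i(t,v),\qquad v=(E_1e^{\mathrm j\delta_1},\dots,E_Ne^{\mathrm j\delta_N}).\tag{2}
$$

The dependence on $t$ accounts for faults and switching. We write $F(t,\delta,E)$ for the vector $(I_{q,1},\dots,I_{q,N})$ defined by (2), for any $E\in\mathbb R^N$. The standard case is

$$
\mathcal Y(t,v)=(G+\mathrm jB)v+\iota\tag{3}
$$

with real symmetric matrices $G,B$, where $\iota\in\mathbb C^N$ is due to an infinite bus, if there is one. For $\iota=0$ this gives the familiar expression

$$
I_{q,i}=\sum_{l=1}^NE_l\big(G_{il}\cos(\delta_i-\delta_l)+B_{il}\sin(\delta_i-\delta_l)\big),
$$

and the $G_{il}$ with $i\ne l$ are the transfer conductances.

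### C. Control objective

Let an angle set-point $\delta^*\in\mathbb R^N$ be given. If the network does not depend on $t$, an *operating point* is a state $(\delta^*,0,E^*)\in\mathcal D$ with

$$
E_i^*F_i(\delta^*,E^*)=P_i,\qquad i=1,\dots,N.\tag{4}
$$

We seek a feedback with the following properties.

- **(O1)** For a constant network, the operating point is Lyapunov stable and attracts all of $\mathcal D$.
- **(O2)** While the network changes, angle and speed deviations obey prescribed bounds.
- **(O3)** The design needs neither the exact network parameters nor the number of generators.
- **(O4)** The input $u_i$ depends only on $\delta_i,\omega_i,E_i,I_{q,i},I_{d,i}$.

Objective (O1) means that the system recovers from every state in $\mathcal D$ in which a fault may leave it. The signals in (O4) are local. Measuring $\delta_i$ requires a common time reference, but no exchange of data between the generators.

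### D. Organization of the paper

Section II derives the controller. Section III contains the main theorem, its proof and the necessity result. Two examples follow in Section IV, and Section V lists some remaining questions.

## II. Decentralized control design

Let $x_i=\delta_i-\delta_i^*$. If the active power $E_iI_{q,i}$ could be assigned freely, we would choose it equal to

$$
p_i=P_i+a_i(\tanh x_i+\tanh\omega_i).
$$

For $0<a_i<P_i/2$ we have $0<P_i-2a_i<p_i<2P_i$. We measure the mismatch by

$$
w_i=I_{q,i}-\frac{p_i}{E_i}.
$$

Since $p_i$ is positive, the second term is increasing in $E_i$ and acts as a barrier at $E_i=0$. For a strictly passive network, $E\mapsto w$ is then strongly monotone on $\mathbb R^N_{>0}$ for all angles and speeds. It will suffice to move each $E_i$ against its own error $w_i$. We use the controller

$$
\boxed{
\begin{aligned}
p_i&=P_i+a_i\big(\tanh(\delta_i-\delta_i^*)+\tanh\omega_i\big),\\
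u_i&=E_i+X_iI_{d,i}+k_i(1+E_i)^2\,(p_i-E_iI_{q,i})
\end{aligned}}\tag{5}
$$

with design parameters

$$
\boxed{0<a_i<P_i/2,\qquad k_i>0.}\tag{6}
$$

The term $E_i+X_iI_{d,i}$ is the field current in per unit. Feedback of speed and active power is classical in power system stabilizers [2]. Note that (5) is real analytic and involves neither the network parameters nor $E^*$.

To explain the factor $(1+E_i)^2$, put

$$
y_i=\frac{E_i}{1+E_i}\in(0,1),\qquad \lambda_i=\frac{T_i}{k_iM_i}.
$$

The factor equals $(1-y_i)^{-2}$, so it has a pole at $y_i=1$. The last equation in (1) becomes

$$
T_i\dot y_i=k_i(p_i-E_iI_{q,i}).\tag{7}
$$

For constant $k_i$, combining (7) with the swing equation gives

$$
M_i\frac{\mathrm d}{\mathrm dt}(\omega_i-\lambda_iy_i)=-D_i\omega_i-a_i(\tanh x_i+\tanh\omega_i).\tag{8}
$$

The network does not appear in (8). It affects the rotor only through the difference between $\omega_i$ and $\omega_i-\lambda_iy_i$, which is smaller than $\lambda_i$ as long as the solution exists.

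If nothing is known about the network parameters, we generate the gains by

$$
\boxed{\dot k_i=\tanh^2(\delta_i-\delta_i^*)+\tanh^2\omega_i,\qquad k_i(0)>0.}\tag{9}
$$

## III. Main result

We need one assumption on the network.

**Assumption 3.1.** The map $\mathcal Y$ is measurable in $t$, and there exist $\gamma,\ell,b>0$ such that for all $t\ge0$ and $v,v'\in\mathbb C^N$

$$
\begin{aligned}
\langle v-v',\mathcal Y(t,v)-\mathcal Y(t,v')\rangle&\ge\gamma\|v-v'\|^2,\\
\|\mathcal Y(t,v)-\mathcal Y(t,v')\|&\le\ell\|v-v'\|,\qquad\|\mathcal Y(t,0)\|\le b.
\end{aligned}\tag{10}
$$

For (3), this says that $G$ is positive definite, and we may take $\gamma=\lambda_{\min}(G)$ and $\ell=\|G+\mathrm jB\|$. The condition holds whenever the stator resistances $R_i$ are positive and the remaining network has a passive impedance matrix. Indeed, the total impedance matrix $Z$ then satisfies $\langle Z\xi,\xi\rangle\ge\min_iR_i\|\xi\|^2$, so $Z^{-1}$ satisfies (10) with $\gamma=\min_iR_i/\|Z\|^2$. Assumption 3.1 also admits nonlinear monotone loads, cf. [15].

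Solutions are locally absolutely continuous, take values in $\mathcal D$ and satisfy the equations almost everywhere. The closed-loop vector field is measurable in $t$, and it is locally bounded and locally Lipschitz in the state, uniformly in $t$. Hence each initial state has a unique maximal solution, defined on some interval $[0,t^+)$. We define the local constants

$$
r_i=6+\frac{8M_i+2D_i}{a_i}.
$$

**Theorem 3.2.** *Let Assumption 3.1 hold, let $\delta^*\in\mathbb R^N$, and apply the controller (5), (6) to (1), (2). Then every maximal solution has the following properties.*

*(i) We have $t^+=\infty$, the voltage $E$ remains in a compact subset of $\mathbb R^N_{>0}$, and $u$ is bounded.*

*(ii) If $k_i\ge6r_iT_i/M_i$ for some $i$, then there exists $t_i\ge0$ such that for all $t\ge t_i$*

$$
\log\cosh\big(\delta_i(t)-\delta_i^*\big)\le4r_i^3\lambda_i^2,\qquad|\omega_i(t)|\le\Big(1+\sqrt{8a_ir_i^3/M_i}\Big)\lambda_i.\tag{11}
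$$

*If $\delta_i(0)=\delta_i^*$ and $\omega_i(0)=0$, then one can take $t_i=0$.*

*Suppose in addition that $\mathcal Y$ does not depend on $t$. Then (4) has exactly one solution $E^*\in\mathbb R^N_{>0}$, and the following statements hold.*

*(iii) Let $v_i^*=E_i^*e^{\mathrm j\delta_i^*}$ and $L=3\big(\|\mathcal Y(v^*)\|_\infty+\ell\|E^*\|_\infty\big)$. If*

$$
k_i\ge\frac{6r_iT_i}{M_i}\cdot\frac L\gamma,\qquad i=1,\dots,N,\tag{12}
$$

*then $(\delta^*,0,E^*)$ is globally asymptotically stable on $\mathcal D$ and locally exponentially stable.*

*(iv) If the constant gains are replaced by (9), with arbitrary positive initial values, then (i) still holds, all $k_i$ converge to finite limits, and every solution converges to $(\delta^*,0,E^*)$.*

*Proof.* We abbreviate $s=\tanh$ and $\sigma_i=\big(s(x_i)^2+s(\omega_i)^2\big)^{1/2}$. Multiplication by $\operatorname{diag}(e^{\mathrm j\delta_i})$ is unitary. Therefore (10) implies that, for fixed $t$ and $\delta$, the map $F=F(t,\delta,\cdot)$ satisfies

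$$
\begin{aligned}
(E-E')^\top\big(F(E)-F(E')\big)&\ge\gamma\|E-E'\|^2,\\
\|F(E)-F(E')\|&\le\ell\|E-E'\|,\qquad\|F(0)\|\le b
\end{aligned}\tag{13}
$$

for all $E,E'\in\mathbb R^N$.

*Step 1: We prove (i).* We cover both constant gains and the gains (9), assuming in the second case that they are bounded on $[0,t^+)$. In both cases $k_i\ge k_i(0)$ and $0\le\dot k_i\le2$.

*Step 1a: An inequality for groups of generators.* Define

$$
\eta_i=\frac{T_i(1-y_i)}{k_i}=\frac{T_i}{k_i(1+E_i)}>0,\qquad\eta_S=\sum_{i\in S}\eta_i.
$$

By (7) there is a constant $c$ such that

$$
\dot\eta_i=E_iI_{q,i}-p_i-\eta_i\dot k_i/k_i\ge E_iI_{q,i}-c.
$$

Moreover,

$$
\sum_{i\in S}E_iI_{q,i}=E_S^\top\big(F(E)-F(E_{S^c})\big)+E_S^\top F(E_{S^c}).
$$

Since $E-E_{S^c}=E_S$, it follows from (13) that

$$
\dot\eta_S\ge\gamma\|E_S\|^2-\big(b+\ell\|E_{S^c}\|\big)\|E_S\|-Nc.\tag{14}
$$

*Step 1b: The voltages are bounded above.* We construct $\theta_N,\dots,\theta_1>0$, by downward induction, such that $\eta_S\ge\theta_m$ on $[0,t^+)$ for every set $S$ with $m$ elements.

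Let $m\le N$. If $m<N$, suppose that $\theta_{m+1}$ has been found and require $\theta_m\le\theta_{m+1}/2$. Consider a set $S$ with $m$ elements and a time at which $\eta_S\le\theta_m$. For $l\notin S$ we have

$$
\eta_l=\eta_{S\cup\{l\}}-\eta_S\ge\theta_{m+1}/2.
$$

Thus $\|E_{S^c}\|$ is bounded by a constant which does not depend on $\theta_m$. For $m=N$ this is trivial, since $S^c$ is empty. For $i\in S$, on the other hand,

$$
1+E_i\ge\frac{T_i}{\theta_m\sup_tk_i(t)}.
$$

If $\theta_m$ is small enough, the right-hand side of (14) is therefore positive at all such times, for all such $S$. We also require $\theta_m\le\min_i\eta_i(0)$. Then $\eta_S(0)\ge\theta_m$, and $\dot\eta_S>0$ at almost all times with $\eta_S\le\theta_m$. Hence $\eta_S\ge\theta_m$ throughout, which completes the induction. The case $m=1$ shows that $E$ is bounded.

*Step 1c: Conclusion.* By (2) and (10) the currents are bounded, say $|I_{q,i}|\le\bar I$ with $\bar I>0$. By (7), $E_i$ increases whenever $E_i<(P_i-2a_i)/\bar I$. So $E$ remains in a compact subset of $\mathbb R^N_{>0}$, and $u$ is bounded. The first two equations in (1) are linear in $(\delta_i,\omega_i)$ with bounded forcing. If $t^+$ were finite, the solution would stay in a compact subset of $\mathcal D$, contradicting maximality.

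*Step 2: We derive a dissipation inequality for one rotor.* Omit the index $i$ and put $\alpha=a/M$ and $\beta=D/a$, so that $r=6+2\beta+8/\alpha$. Define

$$
H(x,z)=\frac{z^2}{2\alpha}+\log\cosh x,\qquad U(x,z)=4rH(x,z)+\frac4\alpha s(x)s(z).
$$

Since $\log\cosh x\ge s(x)^2/2$ and $r\ge2/\sqrt\alpha$, we have

$$
2rH\ge\frac{2r}{\sqrt\alpha}|z\,s(x)|\ge\frac4\alpha|s(x)s(z)|.
$$

Consequently,

$$
2rH\le U\le6rH.\tag{15}
$$

Let $x,z,\omega\in\mathbb R$ be arbitrary, and put $\varepsilon=\omega-z$, $g=\beta\omega+s(\omega)$ and $q=\omega g$. Write

$$
\mathcal A=\omega\,\partial_x-\alpha\big(s(x)+g\big)\,\partial_z.
$$

By (8), $\mathcal A$ gives the derivative along solutions with constant gain whenever $z$ equals $\omega-\lambda y$ up to a constant. We claim that

$$
\mathcal AU\le-s(x)^2-s(\omega)^2+8r^2\varepsilon^2.\tag{16}
$$

First, $s(\omega)^2\le\omega s(\omega)\le q$ and $g^2\le(1+\beta)q$. Also $|s(z)|\le|s(\omega)|+|s(\varepsilon)|$ and $|\omega s(\varepsilon)|\le\max\{\omega s(\omega),\varepsilon s(\varepsilon)\}$. These give

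$$
|\omega s(z)|\le2q+\varepsilon^2,\qquad s(z)^2\le2q+2\varepsilon^2.
$$

A direct computation yields $\mathcal AH=-q+\varepsilon g+\varepsilon s(x)$. By Young's inequality,

$$
4r\,\mathcal AH\le-3rq+s(x)^2+\big(4r(1+\beta)+4r^2\big)\varepsilon^2.
$$

For the cross term we use $s'=1-s^2\in(0,1]$ and obtain

$$
\begin{aligned}
\frac4\alpha\mathcal A\big(s(x)s(z)\big)&=\frac4\alpha s'(x)s(z)\,\omega-4s'(z)s(x)\big(s(x)+g\big)\\
&\le\frac4\alpha(2q+\varepsilon^2)+2s'(z)\big(g^2-s(x)^2\big)\\
&\le\frac4\alpha(2q+\varepsilon^2)+2g^2-2s(x)^2+2s(z)^2\\
&\le rq-2s(x)^2+\Big(\frac4\alpha+4\Big)\varepsilon^2.
\end{aligned}
$$

Adding the two estimates proves (16), because $2rq\ge s(\omega)^2$, $4r(1+\beta)\le2r^2$ and $4/\alpha+4\le r^2$.

*Step 3: We prove (ii).* Omit the index again and take $z=\omega-\lambda y$, so that $|\varepsilon|\le\lambda$. The condition on the gain reads $3r\lambda\le1/2$.

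Suppose that $\sigma\le3r\lambda$ at some time. Since $\operatorname{artanh}\xi\le1.1\,\xi$ on $[0,1/2]$, we have $|x|,|\omega|\le3.3\,r\lambda$. As $r\ge6$, also $|z|\le3.5\,r\lambda$. Using (15), $\log\cosh x\le x^2/2$ and $1+1/\alpha\le r/6$, we find

$$
U\le3r\,(3.5\,r\lambda)^2\Big(1+\frac1\alpha\Big)<8r^4\lambda^2.
$$

Hence $U\ge8r^4\lambda^2$ implies $\sigma>3r\lambda$, and then $\dot U\le-r^2\lambda^2$ by (16). So the inequality $U\le8r^4\lambda^2$ is reached in finite time and then persists. It holds from the start if $\sigma(0)=0$. By (15) it implies $H\le4r^3\lambda^2$, and (11) follows with $|\omega|\le|z|+\lambda$.

For the rest of the proof, $\mathcal Y$ does not depend on $t$.

*Step 4: We show that (4) has a unique positive solution.* Let $\tau=\gamma/\ell^2$. By (13), the map $E\mapsto E-\tau F(\delta^*,E)$ is Lipschitz with constant $(1-\gamma^2/\ell^2)^{1/2}<1$. Define $J:\mathbb R^N\to\mathbb R^N_{>0}$ by

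$$
J_i(\xi)=\tfrac12\Big(\xi_i+\sqrt{\xi_i^2+4\tau P_i}\Big).
$$

This map is nonexpansive, and $J_i(\xi)$ is the unique positive solution $e$ of $e-\tau P_i/e=\xi_i$. The fixed points of the contraction $E\mapsto J\big(E-\tau F(\delta^*,E)\big)$ are therefore exactly the positive solutions of (4). Banach's theorem gives the claim.

*Step 5: We derive a dissipation inequality for the voltages.* Put $\tilde E=E-E^*$ and

$$
W=\sum_{i=1}^N\frac{T_i}{k_i}\int_{E_i^*}^{E_i}\frac{\xi-E_i^*}{\xi(1+\xi)^2}\,\mathrm d\xi\ge0.
$$

For constant or nondecreasing gains, (7) gives $\dot W\le-\sum_i\tilde E_iw_i$. By (4),

$$
\begin{aligned}
-w_i={}&p_i\Big(\frac1{E_i}-\frac1{E_i^*}\Big)+\big(F_i(\delta,E^*)-F_i(\delta,E)\big)\\
&+\big(F_i(\delta^*,E^*)-F_i(\delta,E^*)\big)+\frac{p_i-P_i}{E_i^*}.
\end{aligned}
$$

We estimate the last two terms. Concavity of $\tanh$ on $[0,\infty)$ yields

$$
|e^{\mathrm jx}-1|\le\min\{|x|,2\}\le2.1\,|s(x)|.
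$$

In (2) we change first the argument of $\mathcal Y$ and then the factor $e^{-\mathrm j\delta_i}$. This shows

$$
\|F(\delta,E^*)-F(\delta^*,E^*)\|\le2.1\big(\ell\|E^*\|_\infty+\|\mathcal Y(v^*)\|_\infty\big)\|\sigma\|=0.7L\|\sigma\|.
$$

Furthermore, $P_i/E_i^*=F_i(\delta^*,E^*)\le L/3$ and $a_i<P_i/2$, so

$$
\frac{|p_i-P_i|}{E_i^*}\le\frac{\sqrt2\,a_i}{E_i^*}\,\sigma_i\le0.3L\sigma_i.
$$

Together with (13), these estimates give

$$
\dot W\le-\sum_{i=1}^N\frac{p_i\tilde E_i^2}{E_iE_i^*}-\gamma\|\tilde E\|^2+L\|\tilde E\|\,\|\sigma\|.\tag{17}
$$

Since $p_i>0$, we conclude that

$$
\frac\gamma{L^2}\dot W\le-\frac{\gamma^2}{2L^2}\|\tilde E\|^2+\frac12\|\sigma\|^2.\tag{18}
$$

*Step 6: We prove (iii).* Let $y_i^*=E_i^*/(1+E_i^*)$ and $z_i=\omega_i-\lambda_i(y_i-y_i^*)$. Then $|\omega_i-z_i|\le\lambda_i|\tilde E_i|$, and (12) implies $8r_i^2\lambda_i^2\le\gamma^2/(4L^2)$. Define

$$
V=\sum_{i=1}^NU_i(x_i,z_i)+\frac\gamma{L^2}W.
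$$

By (16) and (18), we have on all of $\mathcal D$

$$
\dot V\le-\frac12\|\sigma\|^2-\frac{\gamma^2}{4L^2}\|\tilde E\|^2.\tag{19}
$$

Near the operating point, $V$ lies between two positive multiples of the squared distance to that point. The right-hand side of (19) is at most a negative multiple of it. This proves local exponential stability.

Along any solution $V$ is nonincreasing, so $x$ and $z$ are bounded by (15), and then so is $\omega$. By Step 1 the solution stays in a compact subset of $\mathcal D$. The right-hand side of (19) vanishes only at the operating point, so LaSalle's theorem [23] yields convergence.

*Step 7: We prove (iv).* Now $\dot k_i=\sigma_i^2$, and $\lambda_i$ is a nonincreasing function of time. We keep the definition of $z_i$ from Step 6.

*Step 7a: The gains are bounded.* Compared with the case of constant gains, $\dot z_i$ contains the extra term $-\dot\lambda_i(y_i-y_i^*)$, whose modulus is at most $-\dot\lambda_i$. By (15) there is a constant $c'>0$ with $|\partial_zU_i|\le c'(1+U_i)$ for all $i$. Thus (16) gives

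$$
\dot U_i\le-\sigma_i^2+8r_i^2\lambda_i^2\tilde E_i^2-c'\dot\lambda_i(1+U_i).
$$

The positive function $\hat U_i=e^{c'\lambda_i}(1+U_i)$ therefore satisfies

$$
\frac{\mathrm d}{\mathrm dt}\hat U_i\le-\sigma_i^2+8r_i^2\lambda_i^2e^{c'\lambda_i}\tilde E_i^2.
$$

Let $S$ be the set of indices for which $k_i$ is unbounded on $[0,t^+)$. For $i\in S$ we have $\lambda_i(t)\to0$ as $t\to t^+$. Hence, from some time $t_0<t^+$ on, the coefficient of $\tilde E_i^2$ above is at most $\gamma^2/(4L^2)$ for all $i\in S$. With (18), we obtain on $[t_0,t^+)$

$$
\frac{\mathrm d}{\mathrm dt}\Big(\sum_{i\in S}\hat U_i+\frac\gamma{L^2}W\Big)\le-\frac12\sum_{i\in S}\dot k_i+\frac12\sum_{i\notin S}\dot k_i-\frac{\gamma^2}{4L^2}\|\tilde E\|^2.
$$

The function being differentiated is nonnegative, and $k_i$ is bounded for $i\notin S$. Integration shows that $k_i$ is also bounded for $i\in S$, so $S$ is empty. It also shows that $\tilde E$ is square integrable on $[0,t^+)$.

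*Step 7b: Convergence.* Step 1 now applies and gives (i). The gains are monotone and bounded, so they converge, and $s(x_i)$ and $s(\omega_i)$ are square integrable. By Barbalat's lemma [23], a square integrable Lipschitz function tends to zero. We use this three times.

The derivative of $s(\omega_i)$ is bounded by (1), because $E_iI_{q,i}$ and $\omega_is'(\omega_i)$ are bounded. Hence $\omega_i\to0$. The derivative of $s(x_i)$ is then bounded, so $x_i\to0$. Finally, $\dot E$ is bounded, so $\tilde E\to0$. ∎

The next result shows that strict passivity cannot be weakened if all set-points are admitted. It makes no such claim for an individual set-point.

**Proposition 3.3.** *For the network (3) with $\iota=0$, the following are equivalent.*

*(a) $G$ is positive definite.*

*(b) For every $\delta^*\in\mathbb R^N$ there is an operating point.*

*(c) For every $\delta^*\in\mathbb R^N$ there is an operating point which is globally asymptotically stable under some decentralized static feedback.*

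*Proof.* Theorem 3.2 shows that (a) implies (c), and clearly (c) implies (b).

Suppose that (a) fails. Then $G\xi=\mu\xi$ for some $\mu\le0$ and $\xi\in\mathbb R^N\setminus\{0\}$. Choose $\delta^*\in\{0,\pi\}^N$ such that, with $\Sigma=\operatorname{diag}(\cos\delta_i^*)$, the vector $\zeta=\Sigma\xi$ has nonnegative entries. We have $F(\delta^*,E)=\Sigma G\Sigma E$, and therefore

$$
\zeta^\top F(\delta^*,E)=\mu\,\zeta^\top E\le0\qquad\text{for all }E\in\mathbb R^N_{>0}.
$$

At an operating point all entries of $F$ are positive by (4), which would make the left-hand side positive. So (b) fails. ∎

**Remark 3.4.** The bounds (11) involve only the data of generator $i$ and tend to zero as $k_i\to\infty$. Each generator can thus meet (O2) by its own choice of gain. This holds for any gains of the other generators and for arbitrarily fast switching of the network within Assumption 3.1.

Condition (12) needs only a lower bound for $\gamma$ and upper bounds for $\ell$, the largest steady-state current and the largest steady-state voltage. One choice of gains therefore serves all networks that share these bounds, whatever their size. With (9), not even these bounds are needed. We have not optimized the constants and expect them to be very conservative.

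**Remark 3.5.** Two statements survive if (10) holds only with $\gamma=0$, which includes lossless networks.

First, suppose that the network is constant and that an operating point exists. Where $E_i\le2E_i^*$ for all $i$, the first sum in (17) is at least $\gamma_0\|\tilde E\|^2$, with

$$
\gamma_0=\min_i\frac{P_i-2a_i}{2(E_i^*)^2}.
$$

Steps 5 and 6, with $\gamma_0$ in place of $\gamma$, then give local exponential stability.

Second, a bolted fault may lead to $\gamma=0$ temporarily if the stator resistances are neglected. In this situation one can delete the factor $(1+E_i)^2$ from (5), at the cost of (ii). Steps 5 and 6 remain valid with $y_i=E_i$ and the integrand $(\xi-E_i^*)/\xi$. Now $V$ has compact sublevel sets in $\mathcal D$, so (iii) holds without Step 1. During the fault we have

$$
\frac{\mathrm d}{\mathrm dt}\sum_i\frac{T_iE_i}{k_i}\le2\sum_iP_i+b\|E\|.
$$

Together with the argument of Step 1c, this keeps the solution in $\mathcal D$ on finite intervals. If the post-fault network is constant and strictly passive and (12) holds, the system therefore recovers after any finite clearing time.

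## IV. Examples

The first example verifies Assumption 3.1 for a standard test system. The second shows that the theorem cannot hold with a fixed ceiling on the field voltage.

**Example 1.** For the three-machine nine-bus system of [1, Ch. 2], the reduced admittance matrix after clearing of the fault has

$$
G=\begin{pmatrix}1.181&0.138&0.191\\0.138&0.389&0.199\\0.191&0.199&0.273\end{pmatrix},\qquad
B=\begin{pmatrix}-2.229&0.726&1.079\\0.726&-1.953&1.229\\1.079&1.229&-2.342\end{pmatrix}.
$$

After subtracting $0.1$ from the diagonal of $G$, the leading principal minors are approximately $1.081$, $0.293$ and $0.0079$. The absolute row sums of the symmetric matrix $G+\mathrm jB$ are at most $4.7$. Hence Assumption 3.1 holds with $\gamma=0.1$ and $\ell=4.7$, although the stator resistances are neglected. Theorem 3.2 applies to the flux-decay model on this network for all machine parameters, including zero damping.

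**Example 2.** Let $N=1$, $D=0$ and $\mathcal Y(v)=(G-\mathrm j)v+\mathrm j$ with $G>0$. This is a generator with a local load, connected to an infinite bus. We have

$$
I_q=GE+\sin\delta,\qquad I_d=E-\cos\delta.
$$

For $P=G+1/2$, the state $(\pi/6,0,1)$ is an operating point, with input $u^*=1+X(1-\sqrt3/2)$.

Fix any ceiling $\bar u>u^*$, put $\bar E=(X+\bar u)/(1+X)$, and choose $G\le1/(4\bar E^2)$. For every input with $|u|\le\bar u$, the set $|E|\le\bar E$ is invariant, and $\dot E$ and $\dot\omega$ are bounded on it. For $\omega\ge1$ define

$$
\Omega=M\omega-\frac{E\cos\delta}\omega.
$$

Then $|\Omega-M\omega|\le\bar E$, and for a constant $c$ independent of the input,

$$
\dot\Omega=P-GE^2-\frac{\dot E\cos\delta}\omega+\frac{E\dot\omega\cos\delta}{\omega^2}\ge\frac14-\frac c\omega.
$$

Suppose that $\omega(0)>\max\{1,8c\}+2\bar E/M$. As long as $\omega\ge\max\{1,8c\}$, we have $\dot\Omega\ge1/8$ and hence $M\omega\ge M\omega(0)-2\bar E$. So this condition persists, and $\omega(t)\to\infty$. For every such ceiling there is thus a system satisfying Assumption 3.1 which no controller respecting the ceiling can stabilize globally.

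## V. Conclusion

The flux-decay model of a multimachine power system with a strictly passive network can be stabilized globally by static, decentralized excitation control. The proof provides an explicit Lyapunov function and gain conditions that do not involve the number of generators. Two local gain choices extend the result: one gives prescribed bounds under switching, and the other removes the need for network data.

The theorem concerns the third-order model with unsaturated field voltages. In view of Example 2, a treatment of saturation has to aim at estimates of the region of attraction. We have also not addressed saliency, damper windings, constant power loads, or the choice of $\delta^*$ to meet terminal voltage specifications.
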